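\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\epsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\expn}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\sm}{\setminus}

\title{A short proof of the average degree condition\\ for independent transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glock and Sudakov, and independently Kang and Kelly, proved that a multipartite graph has an independent transversal if every part has average degree at most $D$ and size at least $(1+o(1))D$, and every vertex has $o(D)$ neighbours in each part. Both proofs first sparsify the graph by repeated random halving, and then analyse a nibble process with Talagrand's inequality.

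In this paper, we give a short and self-contained proof. We fix in advance the round in which each part receives its vertex, and follow a single weighted count per part. The only tools are a local lemma for polynomials and the calculation behind Chernoff's bound, both of which we prove. The argument also yields a polynomial error term.
\end{abstract}

\section{Introduction}

Let $G$ be a finite graph whose vertex set is split into parts $V_1,\dots,V_m$. A \emph{transversal} consists of one vertex from every part, and it is \emph{independent} if it spans no edge of~$G$. How large the parts must be to force an independent transversal is a question going back to Bollob\'as, Erd\H{o}s and Szemer\'edi~\cite{BES}. If $G$ has maximum degree $\Delta$, then Alon~\cite{alon} showed that size $O(\Delta)$ is enough, and Haxell~\cite{haxell} obtained the bound $2\Delta$, which is tight~\cite{ST}. If we only know that the \emph{average degree} $\bar d(V_i):=\frac{1}{|V_i|}\sum_{v\in V_i}d(v)$ of each part is at most $D$, then size $4D$ is enough (see~\cite{KK,WW}), and the constant $4$ cannot be lowered~\cite{GKTW}.

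\subsection{Locally sparse graphs}

Both constants drop to $1+o(1)$ if every neighbourhood is spread over many parts. The \emph{local degree} of $G$ is the largest number of neighbours that a vertex has in a single part other than its own. Extending a list colouring theorem of Reed and Sudakov~\cite{RS}, Loh and Sudakov~\cite{LS} proved that parts of size $(1+o(1))\Delta$ suffice when the local degree is $o(\Delta)$. Our subject is the average degree version of this result, a special case of which is due to Molloy and Thron~\cite{MT}.

\begin{theorem}[Glock--Sudakov~\cite{GS}, Kang--Kelly~\cite{KK}]\label{thm:main}
For every $\eps>0$ there is $\gamma>0$ with the following property. Suppose that $D>0$ and that the vertex set of a graph $G$ is partitioned into parts $V_1,\dots,V_m$ with $|V_i|\ge(1+\eps)D$ and $\bar d(V_i)\le D$ for all $i\in[m]$. If the local degree is at most $\gamma D$, then $G$ has an independent transversal.
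\end{theorem}

The proofs in~\cite{GS} and~\cite{KK}, which are the only ones we know of, share the same plan. A sequence of random halvings, adapted from~\cite{LS} and written out in the appendix of~\cite{KK}, makes the local degree much smaller than~$D$. Vertices of large degree are discarded. A nibble process then improves the ratio of part size to average degree, and both quantities are followed using Talagrand's inequality. Once the ratio is large, a separate argument completes the transversal. Repeated splitting and a nibble also underlie the recent theorem of Zhang~\cite{zhang}, who finds a partition into independent transversals under a condition on the degree sum of each edge.

We prove Theorem~\ref{thm:main} directly, with no reduction of the local or maximum degree and no separate final step. We still build the transversal in rounds. However, we decide at the outset which parts are served in which round, and every part succeeds in its own round. Hence we never have to study how the degrees evolve, and the only random variables to be controlled are linear. Apart from Jensen's inequality, no outside result is used.

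\subsection{Polynomial error terms}

For $\eps\le 1$, our proof shows that one can take
\begin{equation}\label{eq:gamma}
\gamma=(\eps/10^4)^7.
\end{equation}
In particular, if the local degree is $1$, as it is in list colouring, then parts of size $D+O(D^{6/7})$ suffice as $D\to\infty$.

The main application in~\cite{GS} concerns the largest number $f(k)$ of parts of size $k$ for which an independent transversal always exists if any two parts are joined by exactly one edge. Erd\H{o}s, Gy\'arf\'as and {\L}uczak~\cite{EGL} showed that $f(k)\le(1+o(1))k^2$, and Glock and Sudakov deduced the matching lower bound from Theorem~\ref{thm:main}. With~\eqref{eq:gamma}, their deduction gives the following.

\begin{cor}
$f(k)\ge k^2-O(k^{13/7})$.
\end{cor}

\begin{proof}
For large $k$, let $\eps:=10^4(2/k)^{1/7}\le 1$ and $D:=k/(1+\eps)$. The local degree is $1\le\gamma D$. If there are $m\le k^2/(1+\eps)$ parts, then each has average degree $(m-1)/k\le D$, so Theorem~\ref{thm:main} applies.
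\end{proof}

\section{Probabilistic tools}\label{sec:tools}

In this section, fix $\delta\in(0,1]$ and disjoint non-empty finite sets $U_1,\dots,U_k$ with union~$U$. We call a polynomial $P$ in the variables $(x_u)_{u\in U}$ \emph{positive} if it is multilinear and has no negative coefficient. Its partial derivatives $\partial_uP$ are then positive too. For $T\subseteq U$, let $P(T)$ be the value of $P$ at the indicator vector of~$T$. We measure positive polynomials by their value at the point $z$ given by
\[
z_u:=\frac{1+\delta}{|U_j|}\qquad\text{for }u\in U_j.
\]
We write $x_+:=\max\{x,0\}$.

The first lemma is essentially an existence version of the partial resampling criterion of Harris and Srinivasan~\cite{HS}, with the coefficients of the polynomials playing the role of their fractional hitting sets. In place of their witness trees, we use a weighted form of the induction which proves the Lov\'asz Local Lemma~\cite{EL}. We add one variable at a time, as in the counting arguments of Rosenfeld~\cite{rosenfeld} and of Wanless and Wood~\cite{WW} (see also~\cite{bernshteyn}).

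\begin{lemma}\label{lem:local}
Let $\cP$ be a finite family of positive polynomials such that
\begin{enumerate}[label={\rm(\alph*)}]
\item $P(z)\le 1/2$ for all $P\in\cP$;\label{value}
\item $\frac{1}{|U_j|}\sum_{u\in U_j}\sum_{P\in\cP}\partial_uP(z)\le\delta/4$ for all $j\in[k]$.\label{derivative}
\end{enumerate}
Then $U_1,\dots,U_k$ have a transversal $T$ with $P(T)<1$ for all $P\in\cP$.
\end{lemma}

\begin{proof}
Pick $u_j\in U_j$ uniformly and independently for all $j\in[k]$. For $S\subseteq[k]$ and $\cQ\subseteq\cP$, let $T_S:=\{u_j:j\in S\}$ and
\[
F(S,\cQ):=\prod_{P\in\cQ}\bigl(1-P(T_S)\bigr)_+,\qquad Z(S,\cQ):=\expn{F(S,\cQ)}.
\]
Note that the factors of $F(S,\cQ)$ can only decrease when $S$ grows. We show by induction on $|S|+|\cQ|$ that
\begin{align}
Z(S,\cQ-P)&\le 2Z(S,\cQ)&&\text{for all }P\in\cQ,\label{eq:addP}\\
Z(S-j,\cQ)&\le(1+\delta)Z(S,\cQ)&&\text{for all }j\in S.\label{eq:addj}
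\end{align}
As $Z(\emptyset,\emptyset)=1$, this gives $Z([k],\cP)>0$, and the lemma follows.

We first observe that if $|S'|+|\cQ'|<|S|+|\cQ|$, then every positive polynomial $R$ satisfies
\begin{equation}\label{eq:spread}
\expn{R(T_{S'})F(S',\cQ')}\le R(z)Z(S',\cQ').
\end{equation}
By linearity, it is enough to check this for $R=\prod_{u\in A}x_u$. The left side vanishes unless $A$ is a transversal of $(U_j)_{j\in J}$ for some $J\subseteq S'$. In that case, bound $F(S',\cQ')$ by $F(S'\sm J,\cQ')$, which is independent of the event $T_J=A$. So the left side is at most $Z(S'\sm J,\cQ')/\prod_{j\in J}|U_j|$, and $|J|$ applications of~\eqref{eq:addj} yield~\eqref{eq:spread}.

Now $F(S,\cQ)\ge(1-P(T_S))F(S,\cQ-P)$. Taking expectations and using~\eqref{eq:spread} and~\ref{value}, we obtain~\eqref{eq:addP}.

For~\eqref{eq:addj}, put $S':=S-j$ and note that $P(T_S)-P(T_{S'})=\partial_{u_j}P(T_{S'})$. Changing the factors one at a time, we see that
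\[
F(S',\cQ)-F(S,\cQ)\le\sum_{P\in\cQ}\partial_{u_j}P(T_{S'})\,F(S',\cQ-P).
\]
Since $u_j$ is independent of $T_{S'}$, inequality~\eqref{eq:spread} gives
\[
Z(S',\cQ)-Z(S,\cQ)\le\frac{1}{|U_j|}\sum_{u\in U_j}\sum_{P\in\cQ}\partial_uP(z)\,Z(S',\cQ-P)\le\frac{\delta}{2}Z(S',\cQ),
\]
where the last step uses~\ref{derivative} and~\eqref{eq:addP} for $(S',\cQ)$. As $(1-\delta/2)(1+\delta)\ge1$, this proves~\eqref{eq:addj}.
\end{proof}

The second lemma turns a linear constraint into a positive polynomial. It is the usual proof of Chernoff's bound; in~\cite{HS}, symmetric polynomials serve the same purpose. Throughout, the weight of a set is the sum of the weights of its elements. For a weight function $a$ on $U$, let $\bar a:=\sum_j a(U_j)/|U_j|$ be the expected weight of a uniformly random transversal.

\begin{lemma}\label{lem:chernoff}
Let $\mu,\tau>0$ and $q:=\exp(-\delta\tau/(2\mu))$. For every $a\colon U\to[0,\mu]$ there is a positive polynomial $P$ such that $P(T)\ge1$ whenever $a(T)\ge(1+\delta)^2\bar a+\tau$, and
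\[
P(z)\le q,\qquad \partial_uP(z)\le q\,a(u)/\mu\quad\text{for all }u\in U.
\]
\end{lemma}

\begin{proof}
Let $\theta:=(1+\delta)^2\bar a+\tau$ and
\[
P:=(1+\delta)^{-\theta/\mu}\prod_{u\in U}\Bigl(1+\frac{\delta a(u)}{\mu}x_u\Bigr).
\]
Since $1+\delta x\ge(1+\delta)^x$ for $x\in[0,1]$, we have $P(T)\ge(1+\delta)^{(a(T)-\theta)/\mu}$, which gives the first assertion. Using $1+x\le e^x$ and $\log(1+\delta)\ge\delta/(1+\delta)$, we get
\[
P(z)\le\exp\Bigl(\frac{\delta}{\mu}\Bigl((1+\delta)\bar a-\frac{\theta}{1+\delta}\Bigr)\Bigr)=\exp\Bigl(-\frac{\delta\tau}{(1+\delta)\mu}\Bigr)\le q.
\]
Finally, $\partial_uP(z)\le\delta a(u)P(z)/\mu$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

To motivate the argument, suppose for a moment that all parts have size $n$ and all degrees equal~$D$. Distribute the parts among $K$ rounds so that a typical vertex has about $D/K$ neighbours in each round. Suppose that $\ell$ vertices of each part are still available when a round begins. If we pick one of them at random from every part of this round, then a given vertex acquires a chosen neighbour with probability at most about $D/(K\ell)$. So a later part should lose at most about $D/K$ vertices per round, and $D<n$ vertices in total. For large $K$, the parts of one round span so few edges that Lemma~\ref{lem:local} can avoid all of them while keeping these losses under control.

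If the degrees vary, then some vertices are more likely to remain available than others. We therefore weight each vertex by an estimate of its chance to survive until its own round. The total weight of the available vertices of a part will hardly drop in any round. It is large at the start by convexity, which is used to a similar effect within each nibble step of~\cite{KK}.

\subsection{Setting the stage}

Let $\delta:=1/\max\{\lceil7/\eps\rceil,10^4\}$ and $\gamma:=\delta^7$. For $\eps\le1$, this is at least the value in~\eqref{eq:gamma}. Edges inside a part are irrelevant, so we delete them. Removing a vertex of largest degree from a part increases no average degree, so we may assume that all parts have size $n:=\lceil(1+\eps)D\rceil$. We may also assume that $G$ has an edge, whence $n\ge D\ge1/\gamma$. We write $d(v,A)$ for the number of neighbours of $v$ in $A$, and $N(A)$ for the set of vertices with a neighbour in~$A$.

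Set
\[
K:=16/\delta^3,\qquad \tau:=\delta^2n/K,\qquad \mu:=\delta^7n.
\]
Here $K$ is the number of rounds, $\tau$ is the error allowed per round, and $\mu$ bounds the local degree. We always apply the lemmas of Section~\ref{sec:tools} with these values of $\delta,\tau,\mu$. Thus $q=e^{-1/(32\delta)}$, which is at most $\delta^{14}$ because $\delta\le10^{-4}$. Hence
\begin{equation}\label{eq:q}
\frac{qnK}{\tau}\le\frac{qn^2}{\tau\mu}=\frac{16q}{\delta^{12}}\le\frac{\delta}{8}.
\end{equation}

For each vertex $v$, define
\[
\theta_v:=(1+\delta)^2\frac{d(v)}{K}+\tau\qquad\text{and}\qquad b_v:=(1+\delta)^2\theta_v.
\]
Since $D\le n/(1+7\delta)$, every part satisfies
\begin{equation}\label{eq:h}
\frac1n\sum_{v\in V_i}b_v\le\Bigl(\frac{(1+\delta)^4}{1+7\delta}+2\delta^2\Bigr)\frac nK\le(1-2\delta)\frac nK=:h.
\end{equation}
We will ensure that each part served in round $s\in[K]$ has at least
\[
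\ell_s:=(1-\delta)n-(s-1)h\ge\delta n
\]
available vertices at that time.

\subsection{Two key claims}

A \emph{schedule} is a map $t\colon[m]\to[K]$, which assigns the part $V_i$ to round~$t(i)$. Given a schedule, call a vertex $v$ \emph{bad} if, for some $s\in[K]$, it has at least $\theta_v$ neighbours in $\bigcup_{j:\,t(j)=s}V_j$.

\begin{claim}\label{claim:schedule}
There is a schedule for which every part has fewer than $\tau$ bad vertices.
\end{claim}

\begin{proof}
Identify schedules with transversals of the sets $U_j:=\{j\}\times[K]$, $j\in[m]$. For $v\in V(G)$ and $s\in[K]$, give each element $(j,s)$ the weight $d(v,V_j)\le\mu$, and give weight $0$ to all $(j,s')$ with $s'\ne s$. A random transversal has expected weight $d(v)/K$. Let $P_{v,s}$ be the polynomial provided by Lemma~\ref{lem:chernoff}. If $v$ is bad for the schedule $T$, then $P_{v,s}(T)\ge1$ for some~$s$. So it suffices to find a transversal on which all the polynomials
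\[
P_i:=\frac1\tau\sum_{v\in V_i}\sum_{s\in[K]}P_{v,s},\qquad i\in[m],
\]
are less than~$1$. By~\eqref{eq:q}, we have $P_i(z)\le qnK/\tau\le1/2$, and every element $(j,s)$ satisfies
\[
\sum_{i\in[m]}\partial_{(j,s)}P_i(z)\le\frac{q}{\tau\mu}\sum_{v\in V(G)}d(v,V_j)\le\frac{qnD}{\tau\mu}\le\frac\delta8.
\]
Thus Lemma~\ref{lem:local} applies.
\end{proof}

Fix such a schedule~$t$. For $v\in V_i$ and $1\le s\le t(i)$, define the weight of $v$ in round $s$ as
\[
y_s(v):=\prod_{r=s}^{t(i)-1}\Bigl(1-\frac{b_v}{\ell_r}\Bigr)_+\in[0,1].
\]
In particular, $y_{t(i)}(v)=1$. Call $v$ \emph{usable} if it is not bad and $y_1(v)>0$. For a usable vertex all factors are positive, so
\begin{equation}\label{eq:recursion}
y_s(v)=(1-b_v/\ell_s)\,y_{s+1}(v)\qquad\text{for }s<t(i).
\end{equation}
The second claim carries out one round.

\begin{claim}\label{claim:round}
Let $s\in[K]$. For each $i$ with $t(i)\ge s$, let $L_i\subseteq V_i$ be a set of usable vertices, and suppose that $|L_j|\ge\ell_s$ whenever $t(j)=s$. Then the sets $L_j$ with $t(j)=s$ have an independent transversal $T$ such that
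\[
y_{s+1}(L_i\sm N(T))\ge y_s(L_i)-\tau\qquad\text{whenever }t(i)>s.
\]
\end{claim}

\begin{proof}
We apply Section~\ref{sec:tools} to the sets $L_j$ with $t(j)=s$, whose union we call~$U$. Every usable vertex $v$ has $d(v,U)\le\theta_v$, and $z_u\le2/(\delta n)\le1/2$ for all $u\in U$.

For each $i$ with $t(i)>s$ and each $u\in U$, let $a_i(u):=y_{s+1}(L_i\cap N(u))$ be the weight that choosing $u$ removes from~$L_i$. Then $a_i(u)\le d(u,V_i)\le\mu$, and double counting gives
\begin{equation}\label{eq:mean}
(1+\delta)^2\bar a_i\le\frac{(1+\delta)^2}{\ell_s}\sum_{v\in L_i}d(v,U)\,y_{s+1}(v)\le\sum_{v\in L_i}\frac{b_v}{\ell_s}\,y_{s+1}(v)\overset{\eqref{eq:recursion}}{=}y_{s+1}(L_i)-y_s(L_i).
\end{equation}

Let $\cP$ consist of the polynomials that Lemma~\ref{lem:chernoff} provides for the functions $a_i$, together with the monomial $x_ux_w$ for every edge $uw$ of $G[U]$. All of these are at most $1/2$ at~$z$. For $u\in U$, we have
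\[
\sum_{P\in\cP}\partial_uP(z)\le\frac{q\,d(u)}{\mu}+\frac{2\theta_u}{\delta n}.
\]
If $t(j)=s$, then $\sum_{u\in L_j}d(u)\le n^2$, and $\sum_{u\in L_j}\theta_u\le nh\le n^2/K$ by~\eqref{eq:h}. As $|L_j|\ge\delta n\ge\tau$, it follows from~\eqref{eq:q} that
\[
\frac1{|L_j|}\sum_{u\in L_j}\sum_{P\in\cP}\partial_uP(z)\le\frac{qn^2}{\tau\mu}+\frac{2}{\delta^2K}\le\frac\delta4.
\]
So Lemma~\ref{lem:local} yields a transversal $T$ with $P(T)<1$ for all $P\in\cP$. The monomials force $T$ to be independent. The other polynomials force $a_i(T)<(1+\delta)^2\bar a_i+\tau$, and hence, by~\eqref{eq:mean},
\[
y_{s+1}(L_i\sm N(T))\ge y_{s+1}(L_i)-a_i(T)\ge y_s(L_i)-\tau.\qedhere
\]
\end{proof}

\subsection{Putting everything together}

Let $V_i'$ be the set of usable vertices in~$V_i$. We show by induction on $s\in[K+1]$ that the parts $V_i$ with $t(i)<s$ have an independent transversal $I_s$ such that
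\begin{equation}\label{eq:invariant}
y_s(V_i'\sm N(I_s))\ge\ell_{t(i)}+(K-s)\tau\qquad\text{whenever }t(i)\ge s.
\end{equation}

For $s=1$, take $I_1:=\emptyset$ and fix $i\in[m]$. The function $\phi(b):=\prod_{r=1}^{t(i)-1}(1-b/\ell_r)_+$ is a product of non-negative, non-increasing convex functions, so it is itself non-increasing and convex. By Jensen's inequality and~\eqref{eq:h},
\[
y_1(V_i)=\sum_{v\in V_i}\phi(b_v)\ge n\phi(h)=n\prod_{r=1}^{t(i)-1}\frac{\ell_{r+1}}{\ell_r}=\frac{\ell_{t(i)}}{1-\delta}\ge\ell_{t(i)}+\delta^2n=\ell_{t(i)}+K\tau.
\]
The bad vertices of $V_i$ have total weight less than $\tau$, and all other vertices of $V_i\sm V_i'$ have weight~$0$. This proves~\eqref{eq:invariant} for $s=1$.

Now suppose that we have found $I_s$ for some $s\le K$, and let $L_i:=V_i'\sm N(I_s)$ for all $i$ with $t(i)\ge s$. If $t(j)=s$, then $|L_j|=y_s(L_j)\ge\ell_s$ by~\eqref{eq:invariant}. Let $T$ be given by Claim~\ref{claim:round}. Since $T$ avoids $N(I_s)$, the set $I_{s+1}:=I_s\cup T$ is independent, and it satisfies~\eqref{eq:invariant} for $s+1$.

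Finally, $I_{K+1}$ is an independent transversal of $G$, which proves Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}

\begin{itemize}
\item When the local degree is $\gamma D$, the probability of a large deviation is small in terms of $\gamma$ only, while the number of dependencies grows with~$D$. This is the reason for the halving steps in~\cite{GS,KK,LS}. Condition~\ref{derivative} of Lemma~\ref{lem:local} counts each constraint in proportion to the influence that a part has on it. The average degree condition bounds the total influence independently of $D$, so no halving is needed.

\item We made no attempt to optimise the exponent $7$ in~\eqref{eq:gamma}. It would be interesting to determine the best possible dependence of $\gamma$ on~$\eps$.
\end{itemize}

\end{document}
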